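\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Inc}{\mathrm{Inc}(\mathbb{N})}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\iin}{\mathrm{in}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Finite numbers of initial ideal chains]{A short proof that invariant ideal chains have finitely many initial chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Inc$ be the monoid of strictly increasing functions on $\NN$, acting on the second index of the variables of $R=\KK[x_{i,j}\,|\,1\leq i\leq c,\ j\in\NN]$. Lindner proved that the initial chains of an $\Inc$-invariant ideal chain in $R$, taken with respect to all $\Inc$-compatible term orders, have bounded stability indices, and deduced that they are finite in number. We give a short proof of both statements from Higman's lemma and division with remainder. The proof applies the classical pigeonhole argument for initial ideals to whole chains. It needs no $S$-polynomials and does not assume the finiteness theorem in finitely many variables.
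\end{abstract}

\maketitle

\section{Introduction}
An ideal of a polynomial ring in finitely many variables has only finitely many initial ideals (\cite{mr}, Lemma 2.6). Lindner \cite{lin} extended this theorem to chains of ideals in a growing number of variables that are invariant under increasing shifts of the indices. The purpose of this article is to give a simpler proof of that extension.

Fix a field $\KK$ and a number $c\in\NN=\{1,2,\dots\}$, and write $[n]:=\{1,\dots,n\}$. We work in the rings
\begin{equation*}
R_n:=\KK[x_{i,j}\,|\,i\in[c],\ j\in[n]]\qquad\text{and}\qquad R:=\bigcup_{n\geq1}R_n.
\end{equation*}
The monoid $\Inc$ of strictly increasing maps $p:\NN\to\NN$ acts on $R$ by the $\KK$-algebra endomorphisms with $p\cdot x_{i,j}:=x_{i,p(j)}$. For $m\leq n$, put $\Inc_{m,n}:=\{p\in\Inc\,|\,p(m)\leq n\}$. An \emph{$\Inc$-invariant ideal chain} is a sequence $J_\circ=(J_n)_{n\geq1}$ of ideals $J_n\subseteq R_n$ with $\Inc_{m,n}\cdot J_m\subseteq J_n$ whenever $m\leq n$. Such a chain \emph{stabilizes}, which means that some $N$ satisfies
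\begin{equation}\label{eq:stable}
J_n=\langle\Inc_{N,n}\cdot J_N\rangle_{R_n}\quad\text{for all }n\geq N;
\end{equation}
see \cite{hs} and \cite{klr}, Theorem 6.3. The least such $N$ is the \emph{stability index} $\Ind(J_\circ)$.

A term order $\preceq$ on $R$ is a multiplicative total order on the monomials with least element $1$. It is \emph{$\Inc$-compatible} if $u\preceq v$ implies $p\cdot u\preceq p\cdot v$ for all monomials $u,v$ and all $p\in\Inc$. In that case leading monomials satisfy $\iin_\preceq(p\cdot f)=p\cdot\iin_\preceq(f)$, so the \emph{initial chain} $\iin_\preceq(J_\circ):=(\iin_\preceq(J_n))_{n\geq1}$ of an invariant chain is again invariant. Let
\begin{align*}
\LL(J_\circ)&:=\{\iin_\preceq(J_\circ)\,|\,\preceq\text{ is an }\Inc\text{-compatible term order on }R\},\\
\mathrm{I}(J_\circ)&:=\{\Ind(L_\circ)\,|\,L_\circ\in\LL(J_\circ)\}.
\end{align*}
We prove the main theorem of \cite{lin} together with the finiteness statement derived from it there.

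\begin{theorem}[Lindner]\label{thm:main}
Let $J_\circ$ be an $\Inc$-invariant ideal chain in $R$. Then $\LL(J_\circ)$ is finite. In particular, $\mathrm{I}(J_\circ)$ is bounded above.
\end{theorem}

The proof in \cite{lin} bounds the indices first.\footnote{Our comparisons refer to the arXiv version of \cite{lin}. The abstract of the journal version states the result for ideals only; we have not compared its proofs.} Buchberger's criterion is used to show that, for $N\geq\Ind(J_\circ)$, an initial chain that gains no new generators between the levels $N$ and $2N$ gains none later. The classical finiteness theorem is then applied at each level $2^i\,\Ind(J_\circ)$ to extract nested subsequences of term orders. These lead to a sequence of monomials that contradicts a consequence of Higman's lemma, which is prepared by three lemmas on increasing maps.

We count the initial chains directly. If there were infinitely many, we could choose a maximal monomial chain contained in infinitely many of them. One division with remainder and one use of the pigeonhole principle then give a larger chain with the same property. This replaces the doubling criterion, the subsequences and the appeal to the classical theorem. The only combinatorial input is Higman's lemma, on which \cite{lin} also relies through \cite{hs}, Theorem 3.1.

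The pigeonhole step is the one from the classical proof in \cite{mr}; see also \cite{stu}, Theorem 1.2. To our recollection it is attributed to Logar. A remark in Section 3 of \cite{lin} points out that the classical proof carries over to invariant \emph{ideals} of $R$, but that this controls only the unions $\bigcup_n\iin_\preceq(J_n)$ and not the chains. Our contribution is the observation that the argument proves the full theorem when it is run in the poset of monomial chains. The maximum condition in this poset is not new: it comes from recording a monomial together with the ring $R_n$ in which it is considered, as in \cite{nr} and \cite{klr}, Section 6, and a version of it appears in Section 2 of \cite{lin}. Other short proofs of the classical theorem use the finiteness of antichains of monomial ideals \cite{mac} or the compactness of the space of term orders \cite{sik}. We need no analogue of either.

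Section \ref{sec:prep} collects the standard facts that we use. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main} and some implications.

\section{Technical preparations}\label{sec:prep}
By a \emph{monomial chain} we mean an $\Inc$-invariant ideal chain all of whose members are monomial ideals. We write $M_\circ\subseteq L_\circ$ if $M_n\subseteq L_n$ for all $n$. The termwise intersection of any non-empty family of monomial chains is a monomial chain. Note also that every strictly increasing map $[m]\to[n]$ extends to an element of $\Inc_{m,n}$.

We use Higman's lemma for the alphabet $\NN_0^c$ with the componentwise order, which is a well-partial-order by Dickson's lemma.

\begin{lemma}[Higman \cite{hig}]\label{lem:higman}
In every infinite sequence of finite words over $\NN_0^c$, there are a word $(a_1,\dots,a_m)$, a later word $(b_1,\dots,b_n)$ and a strictly increasing map $p:[m]\to[n]$ such that $a_j\leq b_{p(j)}$ for all $j\in[m]$.
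\end{lemma}

\begin{lemma}\label{lem:max}
Every non-empty set of monomial chains has a maximal element.
\end{lemma}
\begin{proof}
Otherwise there are monomial chains $M^1_\circ\subsetneq M^2_\circ\subsetneq\cdots$. For each $k$, choose an index $n_k$ and a monomial $u_k\in M^{k+1}_{n_k}\setminus M^k_{n_k}$. Encode $u_k$ as the word of length $n_k$ whose $j$th letter lists the exponents of $x_{1,j},\dots,x_{c,j}$ in $u_k$; zero letters at the end are kept. Lemma \ref{lem:higman} gives $k<l$ with $n_k\leq n_l$ and $p\in\Inc_{n_k,n_l}$ such that $p\cdot u_k$ divides $u_l$. Since $u_k\in M^{k+1}_{n_k}\subseteq M^l_{n_k}$, the invariance of $M^l_\circ$ yields $u_l\in M^l_{n_l}$, a contradiction.
\end{proof}

The next lemma is division with remainder in $R_n$.

\begin{lemma}\label{lem:div}
Let $J\subseteq R_n$ be an ideal and $\preceq$ a term order. For every monomial $u\in R_n$, there is $r\in R_n$ such that $u-r\in J$ and no monomial of $r$ lies in $\iin_\preceq(J)$.
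\end{lemma}
\begin{proof}
By Dickson's lemma, $\preceq$ well-orders the monomials of $R_n$, so we can use induction on $u$. If $u\notin\iin_\preceq(J)$, take $r=u$. Otherwise $u$ is the leading term of some $g\in J$. Then $u$ is congruent modulo $J$ to $u-g$, which is a linear combination of smaller monomials.
\end{proof}

The definition of $\mathrm{I}(J_\circ)$ already presupposes that monomial chains stabilize. For completeness, we deduce this known fact from Lemma \ref{lem:max}.

\begin{lemma}\label{lem:stab}
Every monomial chain $L_\circ$ satisfies \eqref{eq:stable} for all sufficiently large $N$.
\end{lemma}
\begin{proof}
The ideals $L^N_n:=\sum_{m\leq\min(N,n)}\langle\Inc_{m,n}\cdot L_m\rangle_{R_n}$ form monomial chains $L^1_\circ\subseteq L^2_\circ\subseteq\cdots$ with $L^N_n=L_n$ for $n\leq N$. By Lemma \ref{lem:max}, $L^N_\circ=L_\circ$ for all large $N$. For $m\leq N\leq n$, every strictly increasing map $[m]\to[n]$ is a composite of strictly increasing maps $[m]\to[N]\to[n]$, as its image lies in an $N$-element subset of $[n]$. Hence $\Inc_{m,n}\cdot L_m\subseteq\Inc_{N,n}\cdot L_N$, and $L^N_n=\langle\Inc_{N,n}\cdot L_N\rangle_{R_n}$ for $n\geq N$.
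\end{proof}

\section{Proof of Theorem \ref{thm:main} and implications}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\LL:=\LL(J_\circ)$ is infinite. Consider the monomial chains that are contained in infinitely many members of $\LL$. The zero chain is one of them, so by Lemma \ref{lem:max} there is a maximal one, say $M_\circ$.

Some member $\iin_\preceq(J_\circ)$ of $\LL$ contains $M_\circ$ strictly. Choose an index $n$ and a monomial $u\in\iin_\preceq(J_n)\setminus M_n$. Lemma \ref{lem:div} provides
\begin{equation*}
f=u-r\in J_n,
\end{equation*}
where no monomial of $r$ lies in $\iin_\preceq(J_n)$. Thus $u$ does not occur in $r$, and $f\neq0$. Since $M_n\subseteq\iin_\preceq(J_n)$ and $u\notin M_n$, no monomial of $f$ lies in $M_n$.

On the other hand, for every $L_\circ\in\LL$ the ideal $L_n$ contains a monomial of $f$, namely its leading monomial for an order that defines $L_\circ$. As $f$ has only finitely many monomials, one of them, say $v$, lies in $L_n$ for infinitely many of the chains $L_\circ\in\LL$ that contain $M_\circ$. The intersection of these infinitely many chains is a monomial chain. It contains $M_\circ$, and its $n$th member contains $v\notin M_n$. This contradicts the maximality of $M_\circ$.

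So $\LL$ is finite. Each of its members has a finite stability index by Lemma \ref{lem:stab}, and therefore $\mathrm{I}(J_\circ)$ is bounded above.
\end{proof}

\begin{remark}
The invariance of $J_\circ$ and the compatibility of the orders served only to ensure that the members of $\LL$ are monomial chains. The same proof therefore gives a more general statement. Let $J_n\subseteq R_n$ be arbitrary ideals, and let $\preceq_n$ range over all term orders on $R_n$, independently for each $n$. Then only finitely many of the sequences $(\iin_{\preceq_n}(J_n))_{n\geq1}$ are $\Inc$-invariant.
\end{remark}

As in \cite{lin}, the result for ideals follows by taking unions.

\begin{corollary}\label{cor:ideals}
The $\Inc$-compatible term orders give only finitely many initial ideals of an ideal $J\subseteq R$ with $\Inc\cdot J\subseteq J$.
\end{corollary}
\begin{proof}
The chain $(J\cap R_n)_{n\geq1}$ is $\Inc$-invariant, and $\iin_\preceq(J)=\bigcup_n\iin_\preceq(J\cap R_n)$.
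\end{proof}

We also obtain one finite set that yields Gr\"obner bases for all large $n$ and all compatible orders.

\begin{corollary}
For every $\Inc$-invariant ideal chain $J_\circ$, there are $N\in\NN$ and a finite set $\mathcal{G}\subseteq J_N$ such that $\Inc_{N,n}\cdot\mathcal{G}$ is a Gr\"obner basis of $J_n$ for all $n\geq N$ and all $\Inc$-compatible term orders.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:stab}, one number $N$ satisfies \eqref{eq:stable} for all $L_\circ\in\LL(J_\circ)$. For each such $L_\circ$ and each minimal monomial generator $u$ of $L_N$, Lemma \ref{lem:div} gives a polynomial $f_{L,u}\in J_N$ whose only monomial in $L_N$ is $u$. Let $\mathcal{G}$ consist of these polynomials. If $\preceq$ is compatible and $\iin_\preceq(J_\circ)=L_\circ$, then the leading monomial of $f_{L,u}$ lies in $L_N$ and so equals $u$. Hence the polynomials $p\cdot f_{L,u}\in J_n$ with $p\in\Inc_{N,n}$ have the leading monomials $p\cdot u$, and these generate $L_n$.
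\end{proof}

\begin{remark}
The remark of \cite{lin} mentioned in the introduction raises the question whether the theorem for chains is a simple consequence of Corollary \ref{cor:ideals}. It is, if the corollary is applied with $c+1$ in place of $c$. Write $t_j:=x_{c+1,j}$ and consider the ideal
\begin{equation*}
J':=\langle t_it_j\,|\,i,j\in\NN\rangle+\sum_{n\geq1}\langle t_{n+1}J_n\rangle\subseteq R[t_1,t_2,\dots].
\end{equation*}
It is $\Inc$-invariant: for $p\in\Inc$ and $k:=p(n+1)-1$, we have $p\in\Inc_{n,k}$ and hence $p\cdot(t_{n+1}J_n)\subseteq t_{k+1}J_k$. A compatible order $\preceq$ on $R$ extends to a compatible order $\preceq'$ by comparing the $t$-parts lexicographically and breaking ties with $\preceq$. The ideal $J'$ is multihomogeneous in the $t_j$, and its component in the multidegree of $t_{n+1}$ is $t_{n+1}J_nR$. For a monomial $u\in R_n$, this gives
\begin{equation*}
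t_{n+1}u\in\iin_{\preceq'}(J')\iff u\in\iin_\preceq(J_nR)\iff u\in\iin_\preceq(J_n).
\end{equation*}
The second equivalence holds because $J_nR=\bigoplus_w wJ_n$, where $w$ runs over the monomials in the variables $x_{i,j}$ with $i\in[c]$ and $j>n$. Thus the single ideal $\iin_{\preceq'}(J')$ determines the whole chain $\iin_\preceq(J_\circ)$.
\end{remark}

\end{document}
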